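\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{rem}[teor]{Remark}
\newcounter{Exc}
\newenvironment{proof}{\par\medskip\noindent{\bf Proof:\enspace}}{\hfill$\Box$\par\medskip}
\newenvironment{example}{\par\medskip\refstepcounter{Exc}{\em Example \theExc:}\enspace}{\hfill$\Box$\par\medskip}
\newcommand{\GF}{{\rm GF}}
\newcommand{\PG}{{\rm PG}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\AGL}{{\rm AGL}}
\newcommand{\PGaL}{{\rm P}\Gamma{\rm L}}
\newcommand{\cL}{{\cal L}}

\begin{document}
\title{Equivalences of Goppa codes and semilinear maps of the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider Goppa codes over $\GF(q)$ with support in $\GF(Q)$, where $Q=q^m$. Semilinear maps of the projective line $\PG(1,Q)$ give permutation equivalences between the extended codes, which we call {\em standard\/}. It has long been open whether other equivalences exist. For this reason, the known counts of inequivalent Goppa codes are only upper bounds.

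We show that every equivalence is standard when the Goppa polynomials have at least two distinct zeros and $Q$ is large compared with the degree $r$. For a squarefree polynomial and full support, it suffices that $q\geq 3r$ or $Q\geq q^7r^4$. Repeated zeros and random supports are also covered. So for every degree, the problem is solved over all but finitely many fields.

In this range, we determine the automorphism groups with the help of the known list of subgroups of $\PGL(2,Q)$. We also decide which extended Goppa codes of full support are cyclic, and we show that the orbit-counting bounds on the number of inequivalent irreducible Goppa codes are exact.
\end{abstract}

\section{Introduction}\label{Sint}

The question of when two Goppa codes are equivalent goes back to Chen \cite{chen} and Moreno \cite{mor}. An affine substitution or a field automorphism turns a Goppa code into an equivalent one, and for extended codes every fractional linear substitution can be used. Gibson \cite{gib} and Loidreau and Sendrier \cite{ls} studied what this means for the keys of the McEliece cryptosystem. We refer to these equivalences as {\em standard\/}. Three problems depend on knowing whether there are any others.

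The first is to count the inequivalent irreducible Goppa codes of given length and degree. The papers \cite{rf,ryan,hy,cz} count orbits under the standard equivalences and so obtain upper bounds; see also \cite{dgs}. To our knowledge, these bounds have been shown to be attained only in trivial cases and by computer. The second problem is to find the automorphism group of a Goppa code. The third, raised in \cite[Chapter 12]{ms}, is to decide which extended Goppa codes are cyclic. Stichtenoth \cite{sti} and Berger \cite{ber} treat the situation where the cyclic shift is assumed to be standard.

Nonstandard maps have been excluded in some special cases. For $m=1$ the codes are generalised Reed--Solomon codes, whose groups were found by D\"ur \cite{dur}. A Goppa polynomial with only one distinct zero leads to BCH codes, for which see Berger and Charpin \cite{bc}. Recently, Feng, Hollmann, Li and Xiang \cite{fhlx} classified the irreducible cyclic codes with extra automorphisms, and typical cyclic codes and random linear codes were studied in \cite{zhang} and \cite{lwz}. None of this applies to a general Goppa code, which is not random and has no transitive group to start from.

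The work closest to ours in method comes from cryptanalysis. The papers \cite{fgopt,mt,cmt,bmt} exploit the quadratic relations between parity checks that are forced by the Goppa or alternant structure. Uniqueness of that structure requires the absence of unexpected relations, and there this is supported by experiments and heuristics.

In this paper we prove that there are no nonstandard equivalences if the field is large compared with the degree. Let the Goppa polynomial $g$ have degree $r$ and at least two distinct zeros, of multiplicity at most $\mu$. Let the support consist of all but $s$ of the elements of $\GF(Q)$ that are not zeros of $g$. Suppose that
\[ q\geq 3r+s \qquad\mbox{or}\qquad Q\geq q^7\bigl(\mu r(r+s)\bigr)^2. \]
Then every permutation equivalence to another Goppa code defined over $\GF(Q)$, whose polynomial also has at least two distinct zeros, is standard. The same is true for the extended codes (Theorem~\ref{Tmain}), and for almost all much smaller supports (Theorem~\ref{Trandom}). This settles the three problems above in this range. The range does not include the parameters used in cryptography, where $r$ is of the order of $\sqrt Q$ or larger, and there the question remains open.

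The plan of the proof is taken from Hollmann's work \cite{hol} on cyclic codes with a single zero. He first shows that an automorphism is the same thing as a $q$-polynomial that permutes the columns of the parity check matrix, the standard automorphisms being the monomials. For degree two, he then passes to a subgroup of $\PGL(2,q)$, which he identifies from its orbits and Dickson's list. The first step carries over to Goppa codes. The second uses the cyclic shift, which we do not have. Instead, we show that the coefficients of the $q$-polynomial, arranged on a circle, contain a long run of zeros. The equivalence is then a rational function, and fixed points in $\PGL(2,\cdot)$ force it to be semilinear. After this, Dickson's list can be applied as in \cite{hol}.

The paper is organised as follows. Section~\ref{Spre} introduces the codes and the standard equivalences, and Section~\ref{Sqpol} translates the problem into one about $q$-polynomials. The main new tool, an identity satisfied by any two parity checks whose product is again a parity check, is derived in Section~\ref{Sprod}. In Section~\ref{Smain} we use it to exclude nonstandard equivalences. Finally, Section~\ref{Sgroup} deals with automorphism groups, cyclicity and enumeration.

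\section{Preliminaries}\label{Spre}

Let $q$ be a power of a prime $p$, let $Q=q^m$, and let $K$ be an algebraic closure of $\GF(Q)$. We identify $\PG(1,Q)$ with $\GF(Q)\cup\{\infty\}$.

By a {\em divisor\/} we mean a formal sum $G=\sum_{a\in R}\mu_a\cdot a$ that is invariant under $a\mapsto a^Q$, where $R$ is a finite subset of $K\cup\{\infty\}$ and the multiplicities $\mu_a$ are positive integers. Its {\em degree\/} is $r=\sum_a\mu_a$. We write $\cL(G)$ for the space of rational functions over $K$ that have a pole of order at most $\mu_a$ at each $a\in R$, and no other poles.

A {\em Goppa pair\/} $(\Omega,G)$ consists of a divisor $G$ and a nonempty subset $\Omega$ of $\PG(1,Q)\setminus R$. It defines the code
\[ C(\Omega,G)=\Bigl\{c\in\GF(q)^\Omega \;\Big|\; \sum_{x\in\Omega}c_xf(x)=0 \mbox{ for all } f\in\cL(G)\Bigr\}. \]
An {\em equivalence\/} from $C=C(\Omega,G)$ to $C'=C(\Omega',G')$ is a bijection $\pi:\Omega\to\Omega'$ such that $c\in C'$ holds precisely when $c\circ\pi\in C$.

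\begin{example}\label{Eclass}
Let $g\in\GF(Q)[x]$ have degree $r$ and no zeros in $L\subseteq\GF(Q)$. The classical Goppa code $\Gamma(L,g)$ consists of the $c\in\GF(q)^L$ with $\sum_{x\in L}c_xx^j/g(x)=0$ for $0\leq j<r$. If $G$ is the divisor of zeros of $g$, then $\cL(G)$ is spanned by $1$ and the functions $x^j/g$. So $C(L\cup\{\infty\},G)$ is the code $\Gamma(L,g)$ extended by an overall parity check in position $\infty$. Hence the equivalences between Goppa codes are the equivalences between the extended codes that fix $\infty$.
\end{example}

The group $\PGaL(2,Q)$ consists of the maps $\gamma:x\mapsto M(x^{p^j})$ with $M\in\PGL(2,Q)$. It acts on Goppa pairs. We write $\Pi$ for the subgroup in which $p^j$ is a power of $q$. Note that $\Pi=\PGaL(2,Q)$ if $q=p$.

\begin{lem}\label{Lstand}
Every $\gamma\in\Pi$ is an equivalence from $C(\Omega,G)$ to $C(\gamma\Omega,\gamma G)$.
\end{lem}
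\begin{proof}
Let $\gamma(x)=M(x^{q^j})$. The equation $f'\circ\gamma=f^{q^j}$ defines a bijection between the $f'\in\cL(\gamma G)$ and the $f\in\cL(G)$. For a word $c$ over $\GF(q)$, we have $\sum_x c_{\gamma(x)}f'(\gamma(x))=(\sum_xc_{\gamma(x)}f(x))^{q^j}$.
\end{proof}

We call an equivalence from $C(\Omega,G)$ to $C(\Omega',G')$ {\em standard\/} if it is the restriction of some $\gamma\in\PGaL(2,Q)$ with $\gamma G=G'$.

If $q$ divides $\mu_a$, then lowering the multiplicity of $a$ and its conjugates by one does not change the code. Indeed, the parity check that is removed is the $q$th power of one that remains. So the second of the following assumptions is no restriction.

{\bf In the rest of this paper, every divisor has at least two distinct points, and none of its multiplicities is divisible by $q$.}

\section{Equivalences and $q$-polynomials}\label{Sqpol}

Let $D(\Omega,G)$ be the $K$-space of functions on $\Omega$ spanned by all $f^{q^i}$ with $f\in\cL(G)$ and $i\geq0$. The next theorem is our version of \cite[Theorem~3.1]{hol}. Its first claim is a form of Delsarte's description of the dual of a subfield subcode \cite{del}.

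\begin{teor}\label{Tdual}
The space $D(\Omega,G)$ is the $K$-span of the dual code $C(\Omega,G)^\perp$. A bijection $\pi:\Omega\to\Omega'$ is an equivalence from $C(\Omega,G)$ to $C(\Omega',G')$ if and only if $D(\Omega',G')\circ\pi=D(\Omega,G)$.
\end{teor}
\begin{proof}
Raising all entries to the power $q$ maps $D=D(\Omega,G)$ into itself, and hence onto itself. So it fixes the reduced echelon basis of $D$, which therefore has entries in $\GF(q)$. A word over $\GF(q)$ that is orthogonal to $f$ is also orthogonal to $f^q$. So $C(\Omega,G)$ consists of the words over $\GF(q)$ orthogonal to $D$, and both claims follow.
\end{proof}

\begin{example}
Let $g$ and $g'$ be irreducible of degree $r\geq2$, with zeros $\alpha$ and $\beta$. Then $D(\Omega,G)$ consists of the functions $c+P(1/(x-\alpha))$, where $c\in K$ and $P(t)=\sum_{j<mr}c_jt^{q^j}$ is a $q$-polynomial. So an equivalence $\pi$ satisfies an identity
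\[ \frac1{\pi(x)-\beta}=c+P\Bigl(\frac1{x-\alpha}\Bigr)\qquad(x\in\Omega). \]
For the maps in Lemma~\ref{Lstand}, we can take $P$ to be a monomial. If $r=2$ and $\Omega=\PG(1,Q)$, then the elements $1/(x-\alpha)$ form an affine image of the group of $(Q+1)$th roots of unity, and we are close to the setting of \cite{hol}. For $r>2$, they have no such group structure in general.
\end{example}

We need a normal form for parity checks. By Lemma~\ref{Lstand}, we can arrange that $\infty\in\Omega$, so that $R\subseteq K$. By a {\em term at position $i$\/} we mean a rational function
\[ (x-a)^{-eq^i},\qquad a\in R,\quad 1\leq e\leq\mu_a,\quad q\nmid e. \]
Let $\nu_a$ be the number of such $e$, and put $\nu=\sum_a\nu_a$. Then $2\leq\nu\leq r$. Let $E_n(G)$ be the space of rational functions spanned by $1$ and the terms at positions $0,\ldots,n-1$. The numbers $eq^i$ are distinct, so these functions are independent, and
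\begin{equation}\label{EdimE} \dim E_n(G)=1+n\nu. \end{equation}
We abbreviate $E_m(G)$ to $E$.

On $\Omega$ we have $(x-a)^{-Q}=(x-a^Q)^{-1}$. Hence restriction to $\Omega$ maps $E$ onto $D(\Omega,G)$. For $u\in E$, let $u^{[1]}\in E$ be obtained from $u^q$ by replacing each $(x-a)^{-eQ}$ by $(x-a^Q)^{-e}$. The map $u\mapsto u^{[1]}$ is a semilinear bijection of $E$ that shifts the positions cyclically by one, and $u^{[1]}=u^q$ on $\Omega$. We denote its $j$th iterate by $u\mapsto u^{[j]}$, for any integer $j$.

Next we state our hypotheses. For a Goppa pair $(\Omega,G)$, put
\[ \mu=\max_a\mu_a,\qquad s=|\PG(1,Q)\setminus(\Omega\cup R)|,\qquad d=r+s, \]
so that $|\Omega|\geq Q+1-d$. Let $v$, $w$ and $h$ be the least integers with
\begin{equation}\label{Evwh} q^v>\mu,\qquad q^w>r,\qquad h\geq v+w,\qquad q^h>(\mu+1)d. \end{equation}
We call the pair {\em long\/} if it satisfies one of the conditions
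\[ {\rm (A)}\quad |\Omega|>2rq^{m-1},\qquad\qquad {\rm (B)}\quad m>2(h+w). \]

\begin{lem}\label{Llong}
A Goppa pair is long in each of the following cases.\\
(i) $q\geq 3r+s$.\\
(ii) $Q\geq q^7(\mu rd)^2$.\\
(iii) $\mu=1$, $s=0$, and $m\geq4\lfloor\log_qr\rfloor+7$.\\
In particular, for given $r$ and $s$, it is long for all but finitely many $(q,m)$.
\end{lem}
\begin{proof}
In case (i) we have $Q-2rq^{m-1}\geq q-2r\geq d$, which gives (A). We always have $q^w\leq qr$, $q^v\leq q\mu$ and $q^h\leq q^2\mu d$. Hence $q^{2(h+w)+1}\leq q^7(\mu rd)^2$, so (ii) implies (B). In case (iii) we have $v=1$, $w=\lfloor\log_qr\rfloor+1$ and $h=w+1$, and again (B) holds.
\end{proof}

To include smaller supports, we call $(\Omega,G)$ {\em admissible\/} if there is a long pair $(\Omega_0,G)$ with $\Omega\subseteq\Omega_0$ and the following property: a linear combination of products of two functions from $D(\Omega_0,G)$ that vanishes on $\Omega$ also vanishes on $\Omega_0$. Long pairs are admissible, and both notions are invariant under $\Pi$.

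\section{Products of parity checks}\label{Sprod}

{\bf In Lemma~\ref{Ldetect} and Theorem~\ref{Tprod}, the pair $(\Omega,G)$ satisfies (B) and $\infty\in\Omega$.}

Put $H=q^h$, and define polynomials over $\GF(Q)$ by
\[ g=\prod_{a\in R}(x-a)^{\mu_a},\qquad z=g\prod_{b\in\GF(Q)\setminus(\Omega\cup R)}(x-b). \]
So $z$ has degree $d$, vanishes on $\GF(Q)\setminus\Omega$, and has a zero of order exactly $\mu_a$ at $a\in R$.

For $u\in E$, let $W(u)$ be the part of $u$ formed by the terms at positions $0,\ldots,h-1$. Then $g^HW(u)$ is a polynomial, and $W(u)$ vanishes at $\infty$. Let $\Lambda_0$ be the set of linear forms on $E$ given by
\[ \lambda_{\kappa,\rho}(u)=\mbox{the coefficient of $x^{\kappa H+\rho}$ in } zg^HW(u), \]
where $0\leq\kappa\leq r$ and $d<\rho<H$. For $j\geq0$, let $\Lambda_j$ be the set of linear forms $u\mapsto\lambda(u^{[-j]})^{q^j}$ with $\lambda\in\Lambda_0$. These forms vanish on constants, and depend only on the terms in the {\em window\/} of positions $j,\ldots,j+h-1$ modulo $m$. We first show that they detect most of this window.

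\begin{lem}\label{Ldetect}
If $u\in E$ and $\lambda(u)=0$ for all $\lambda\in\Lambda_j$, then $u$ has no terms at the positions $j+v,\ldots,j+h-1$ modulo $m$.
\end{lem}
\begin{proof}
We may assume that $j=0$. The polynomial $M=zg^HW(u)$ has degree less than $d+rH<(r+1)H$. So by assumption, $M$ is a combination of $1,x,\ldots,x^d$ with coefficients in $K[x^H]$.

Let $a$ be a pole of $W(u)$. Its order has the form $eq^i$ with $e\leq\mu_a$, $q\nmid e$ and $i<h$. Since $K[x^H]=K[(x-a)^H]$, the polynomial $M$ is also a combination of $1,x-a,\ldots,(x-a)^d$ with coefficients in $K[(x-a)^H]$. So its order at $a$, which is $\mu_a+\mu_aH-eq^i$, is congruent modulo $H$ to some $\rho$ with $0\leq\rho\leq d$. That is,
\[ eq^i\equiv\mu_a-\rho \pmod H,\qquad |\mu_a-\rho|\leq d. \]
If $q^i>d$, then $q^i$ divides $\mu_a-\rho$, so $\mu_a=\rho$ and $H$ divides $eq^i$. This is impossible, since $q\nmid e$ and $i<h$. Hence $q^i\leq d$, and then $|eq^i-\mu_a+\rho|\leq(\mu+1)d<H$. It follows that $eq^i=\mu_a-\rho<q^v$. So all poles of $W(u)$ have order less than $q^v$, and $W(u)$ has no terms at positions $v$ or higher.
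\end{proof}

The product of two elements of $E$ can have many more than $Q$ poles. So its values on $\Omega$ do not determine it as a rational function. The next theorem shows that they still control the interaction between two distant windows.

\begin{teor}\label{Tprod}
Let $u,u'\in E$, and suppose that the restriction of $uu'$ to $\Omega$ lies in $D(\Omega,G)$. Let $j\geq0$ and $h+w\leq n\leq m-h-w$. Then
\[ \lambda(u)\lambda'(u')+\lambda(u')\lambda'(u)=0\qquad\mbox{for all }\lambda\in\Lambda_j,\ \lambda'\in\Lambda_{j+n}. \]
\end{teor}
\begin{proof}
The space $D(\Omega,G)$ is closed under taking $q$th roots. So after replacing $u$ and $u'$ by $u^{[-j]}$ and $u'^{[-j]}$, we may assume that $j=0$. Let $\lambda=\lambda_{\kappa_1,\rho_1}$, and let $\lambda'$ be obtained from $\lambda_{\kappa_2,\rho_2}$. Put
\[ \ell_1=n-h,\qquad \ell_2=m-n-h,\qquad N_1=q^n,\qquad N_2=q^{m-n}. \]
Then $\ell_k\geq w$ and $N_k=Hq^{\ell_k}$ for $k=1,2$. Define polynomials over $\GF(Q)$ by
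\[ A_k=z\,x^{H-1-\rho_k},\qquad B_k=g\,x^{q^{\ell_k}-1-\kappa_k},\qquad t_k=A_kB_k^H,\qquad T=t_1t_2^{N_1}. \]
Since $\kappa_k\leq r<q^{\ell_k}$ and $\rho_k>d$, this makes sense, and
\begin{equation}\label{Edeg} \deg A_k\leq H-2,\qquad \deg B_k\leq 2q^{\ell_k}-2. \end{equation}
For a function $\psi$ on $\Omega$, let
\[ S(\psi)=\sum_{x\in\Omega\setminus\{\infty\}}T(x)\psi(x). \]
We will use the fact that the sum over $\GF(Q)$ of a polynomial of degree less than $2(Q-1)$ is minus its coefficient of $x^{Q-1}$.

\medskip\noindent
(1) {\em Let $\psi$ be a product of at most two terms. If none of them lies in the window $0,\ldots,h-1$, or if none lies in the window $n,\ldots,n+h-1$, then $S(\psi)=0$.}

Consider the first case. On $\GF(Q)$, the function $T^{q^{m-h}}$ agrees with the polynomial
\[ T^*=B_1\,A_2^{q^{\ell_1}}\,B_2^{q^{\ell_1+h}}\,A_1^{q^{m-h}}. \]
By (\ref{Edeg}), and since $\ell_1+h+\ell_2=m-h$, the degree of $T^*$ is at most
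\[ (2q^{\ell_1}-2)+(H-2)q^{\ell_1}+(2q^{\ell_2}-2)q^{\ell_1+h}+(H-2)q^{m-h}=Q-2-q^{\ell_1+h}. \]
On $\Omega$, the function $\psi^{q^{m-h}}$ agrees with a product $\psi^*$ of at most two terms at positions below $m-h$. The order of the pole of $\psi^*$ at $a$ is at most $2\mu_aq^{m-h-1}\leq\mu_aq^{m-h}$. Hence $A_1^{q^{m-h}}\psi^*$ is a polynomial.

So $T^*\psi^*$ is a polynomial of degree less than $Q-1$. It is divisible by $A_2$, and so it vanishes on $\GF(Q)\setminus\Omega$. Therefore $S(\psi)^{q^{m-h}}$ is the sum of $T^*\psi^*$ over all of $\GF(Q)$, which is zero.

The second case follows from the first by raising to the power $N_2$. This interchanges the indices $1$ and $2$, because $T^{N_2}=t_2t_1^{N_2}$ on $\GF(Q)$.

\medskip\noindent
(2) {\em For $u_1,u_2\in E$, we have $S\bigl(W(u_1)\,W(u_2^{[-n]})^{N_1}\bigr)=-\lambda(u_1)\lambda'(u_2)$.}

Put $P_1=t_1W(u_1)$ and $P_2=t_2W(u_2^{[-n]})$. These are polynomials divisible by $z$, so the left-hand side is the sum of $P_1P_2^{N_1}$ over all of $\GF(Q)$. By (\ref{Edeg}) we have $\deg P_k\leq2N_k-3$, and so $P_1P_2^{N_1}$ has degree less than $2(Q-1)$.

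If $i_1+N_1i_2=Q-1$ with $0\leq i_1\leq2N_1-3$, then $i_1=N_1-1$ and $i_2=N_2-1$. So the sum equals $-c_1c_2^{N_1}$, where $c_k$ is the coefficient of $x^{N_k-1}$ in $P_k$. Finally,
\[ t_k=zg^H\,x^{N_k-1-(\kappa_kH+\rho_k)}, \]
which shows that $c_1=\lambda(u_1)$ and $c_2^{N_1}=\lambda'(u_2)$.

\medskip
The two windows are disjoint, so by (1) the sum $S$ vanishes on $1$ and on every single term. Hence it vanishes on $D(\Omega,G)$, and $S(uu')=0$.

On the other hand, expand $uu'$ into products of terms. By (1), only the products with one factor in each window contribute to $S(uu')$. The part of $u$ in the second window is $W(u^{[-n]})^{N_1}$, and similarly for $u'$. So by (2), we have $S(uu')=-\lambda(u)\lambda'(u')-\lambda(u')\lambda'(u)$.
\end{proof}

As a first consequence, normal forms are unique. Statements of this kind are usually derived from the Weil bound, as in \cite{vlugt}.

\begin{cor}\label{Cdim}
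If $(\Omega,G)$ is admissible and $\infty\in\Omega$, then restriction from $E$ to $D(\Omega,G)$ is bijective. In particular, $\dim D(\Omega,G)=1+m\nu$ and $|\Omega|\geq3$.
\end{cor}
\begin{proof}
Let $u\in E$ vanish on $\Omega$. Then $u=u\cdot1$ vanishes on $\Omega_0$, so we may assume that $(\Omega,G)$ is long. In case (A), the function $u$ has at most $rq^{m-1}<|\Omega|$ poles, counted with multiplicity, and so $u=0$.

In case (B), let $j\geq0$ and $n=h+w$, and let $u'$ be a term at position $j+n+v$ modulo $m$. All forms in $\Lambda_j$ vanish on $u'$, and by Lemma~\ref{Ldetect} some form in $\Lambda_{j+n}$ does not. Since $uu'=0$ on $\Omega$, Theorem~\ref{Tprod} shows that all forms in $\Lambda_j$ vanish on $u$. This holds for every $j$, so $u$ is constant by Lemma~\ref{Ldetect}. Hence $u=0$.
\end{proof}

\section{The absence of nonstandard equivalences}\label{Smain}

{\bf Up to Theorem~\ref{Tmain}, we fix an admissible pair $(\Omega,G)$, an arbitrary Goppa pair $(\Omega',G')$, and an equivalence $\pi$ from $C(\Omega,G)$ to $C(\Omega',G')$.}

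We use primes for the data belonging to $G'$, and $y$ for the variable on its side. The numbers $d,v,w,h$ and the forms in $\Lambda_j$ refer to the long pair $(\Omega_0,G)$. By Lemma~\ref{Lstand}, we may assume that $\infty\in\Omega$ and $\infty\in\Omega'$.

By Theorem~\ref{Tdual} and Corollary~\ref{Cdim}, we have $1+m\nu=\dim D(\Omega',G')\leq1+m\nu'$, so that
\begin{equation}\label{Enu} \nu'\geq\nu. \end{equation}
Moreover, for each $f\in\cL(G')$ there is a unique $u(f)\in E$ that agrees with $f\circ\pi$ on $\Omega$. The map $f\mapsto u(f)$ is linear, and $u(1)=1$. By admissibility,
\begin{equation}\label{Emult} u(f)u(f')=u(ff')\ \mbox{ on }\Omega_0\qquad\mbox{whenever } f,\ f',\ ff'\in\cL(G'). \end{equation}

\begin{lem}\label{Lgap}
If $(\Omega_0,G)$ satisfies (B), then there are $w$ cyclically consecutive positions at which no $u(f)$ has a term.
\end{lem}
\begin{proof}
Suppose not. We regard the members of $\Lambda_j$ as linear forms on $\cL(G')$, by composing them with $u$. Since $h-v\geq w$, Lemma~\ref{Ldetect} shows that every $\Lambda_j$ contains a nonzero form.

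For $\beta\in R'$, let $\cL_\beta$ be the span of the $(y-\beta)^{-e}$ with $1\leq e\leq\mu'_\beta$. Then $\cL(G')$ is the direct sum of $K$ and the $\cL_\beta$, and our forms vanish on $K$. Define the {\em support\/} of a form to be the set of $\beta$ for which it is nonzero on $\cL_\beta$.

Let $\lambda\in\Lambda_j$ and $\lambda'\in\Lambda_{j+n}$ be nonzero, with $n$ as in Theorem~\ref{Tprod}. If $f\in\cL_\beta$ and $f'\in\cL_{\beta'}$ with $\beta\neq\beta'$, then $ff'\in\cL(G')$. So by (\ref{Emult}) and Theorem~\ref{Tprod},
\begin{equation}\label{Eperp} \lambda(f)\lambda'(f')+\lambda(f')\lambda'(f)=0. \end{equation}
Choose $\beta$ and $f\in\cL_\beta$ with $\lambda'(f)=1$. Then $\lambda=-\lambda(f)\lambda'$ on every $\cL_{\beta'}$ with $\beta'\neq\beta$. So the support of $\lambda$ is contained in that of $\lambda'$. As (\ref{Eperp}) is symmetric in $\lambda$ and $\lambda'$, the two supports are equal.

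If this support contains a second point $\beta'$, choose $f'\in\cL_{\beta'}$ with $\lambda'(f')=1$. Then (\ref{Eperp}) gives $\lambda=-\lambda(f')\lambda'=\lambda(f)\lambda'$ on $\cL_\beta$. So in this case, $\lambda'$ determines $\lambda$ up to a scalar.

By (B), both $n=h+w$ and $n=h+w+1$ are allowed. So we can compare all nonzero forms in $\Lambda_j$ and $\Lambda_{j+1}$ with one fixed nonzero form in $\Lambda_{j+h+w+1}$. By induction on $j$, all nonzero forms in all $\Lambda_j$ have the same support, and either this support is a single point or the forms are all proportional.

Take distinct $\beta,\beta'\in R'$. In both cases, some nontrivial combination $f$ of $1/(y-\beta)$ and $1/(y-\beta')$ is annihilated by all the forms. By Lemma~\ref{Ldetect}, $u(f)$ is constant, so $f$ is constant on $\Omega'$. But $f$ is a rational function of degree one or two, and $|\Omega'|\geq3$. This is a contradiction.
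\end{proof}

\begin{lem}\label{Lrat}
After composing $\pi$ with a suitable power of $y\mapsto y^q$, there is a nonconstant $\theta\in K(x)$ such that $\theta=\pi$ on $\Omega$ and $u(f)=f\circ\theta$ for all $f\in\cL(G')$.
\end{lem}
\begin{proof}
We first show that (\ref{Emult}) is an identity in $K(x)$. In case (A), the difference of the two sides has at most $2rq^{m-1}<|\Omega_0|$ poles, and so it is zero.

In case (B), composing $\pi$ with $y\mapsto y^{q^j}$ replaces the functions $u(f)$ by the $u(f)^{[j]}$. So by Lemma~\ref{Lgap}, we may assume that they have no terms at positions $m-w,\ldots,m-1$. The number of poles of the difference is then at most
\[ 2rq^{m-w-1}\leq(q^w-1)q^{m-w}=Q-q^{m-w}<Q+1-d\leq|\Omega_0|, \]
and again the difference is zero.

For $\beta\in R'$, write $u_\beta=u(1/(y-\beta))$. This function is injective on $\Omega$, and hence not constant. Fix $\beta$, and put $\theta=\beta+1/u_\beta$. Then $\theta=\pi$ on $\Omega$.

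For $\beta'\neq\beta$, the identity (\ref{Emult}) gives $(\beta-\beta')u_\beta u_{\beta'}=u_\beta-u_{\beta'}$, whence $u_{\beta'}=1/(\theta-\beta')$. It also gives $u((y-\beta')^{-e})=u_{\beta'}^e$ for all $\beta'\in R'$ and $e\leq\mu'_{\beta'}$, by induction on $e$. The lemma follows by linearity.
\end{proof}

\begin{lem}\label{Lsemi}
The function $\theta$ has the form $M(x^{p^j})$ with $M\in\PGL(2,Q)$.
\end{lem}
\begin{proof}
By Lemma~\ref{Lrat}, we have $\cL(G')\circ\theta\subseteq E_m(G)$. Taking $q^i$th powers, we find that $E_n(G')\circ\theta\subseteq E_{n+m}(G)$ for all $n$. By (\ref{EdimE}) and (\ref{Enu}), this subspace has codimension at most $m\nu$.

Let $a\in R$, and put $t=1/(x-a)$. The functions $t^{q^i}$ with $i<n+m$ span a subspace of $E_{n+m}(G)$ of dimension $n+m$. Taking $n$ large, we conclude that $P(t)\in K(\theta)$ for some nonzero $q$-polynomial $P$.

Write $\theta=\theta_0^{p^j}$ with $K(x)$ separable over $K(\theta_0)$, and write $P=P_0^{p^l}$ with $P_0$ a separable additive polynomial. Then $P_0(t)$ is both separable and purely inseparable over $K(\theta_0)$, so $P_0(t)\in K(\theta_0)$.

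Now $K(x)=K(t)$ is Galois over $K(P_0(t))$, with group consisting of the maps $t\mapsto t+c$ with $P_0(c)=0$. Hence $K(x)$ is Galois over $K(\theta_0)$, and its group is a subgroup of $\PGL(2,K)$ in which every nonidentity element has $a$ as its only fixed point. This is true for every $a\in R$, and $|R|\geq2$. So the group is trivial, and $\theta_0$ has degree one.

It follows that $\theta=M(x^{p^j})$ with $M\in\PGL(2,K)$. Since $M$ maps at least three points of $\PG(1,Q)$ into $\PG(1,Q)$, it belongs to $\PGL(2,Q)$.
\end{proof}

We can now prove our main result.

\begin{teor}\label{Tmain}
Let $(\Omega,G)$ be an admissible Goppa pair, for example one as in Lemma~\ref{Llong}, and let $(\Omega',G')$ be any Goppa pair. Then every equivalence from $C(\Omega,G)$ to $C(\Omega',G')$ is the restriction of some $\gamma\in\PGaL(2,Q)$ with $\gamma G=G'$. If $q=p$, or if $G$ has a point of multiplicity one, then $\gamma\in\Pi$.
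\end{teor}
\begin{proof}
All our normalisations used elements of $\Pi$. So by Lemma~\ref{Lsemi}, it remains to prove the claims about $G'$ and $\Pi$ for $\gamma=\theta$.

Let $\beta\in R'$ and $a=\theta^{-1}(\beta)$. Then $a$ is a pole of $u_\beta$, so $a\in R$. We have $u_\beta=c(x-a)^{-p^j}+c'$ for constants $c\neq0$ and $c'$. Since $u_\beta^e\in E$ for $0\leq e\leq\mu'_\beta$, it follows that $(x-a)^{-ep^j}\in E$ for these $e$. So for every $e$ with $1\leq e\leq\mu'_\beta$ and $q\nmid e$, we can write
\begin{equation}\label{Eexp} ep^j=e^*q^i,\qquad 1\leq e^*\leq\mu_a,\qquad q\nmid e^*. \end{equation}
The map $e\mapsto e^*$ is injective, and so $\nu'_\beta\leq\nu_a$.

By (\ref{Enu}), we must have $R'=\theta(R)$, and equality must hold for every $\beta$. As neither $\mu'_\beta$ nor $\mu_a$ is divisible by $q$, this implies that $\mu'_\beta=\mu_a$. Hence $G'=\theta G$. Finally, if $\mu_a=1$, then (\ref{Eexp}) with $e=1$ shows that $p^j$ is a power of $q$.
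\end{proof}

By Example~\ref{Eclass}, the same theorem describes the equivalences between the unextended codes. There $\gamma$ fixes $\infty$, so it has the form $x\mapsto bx^{p^j}+c$.

Next we show that most supports are admissible, even when they are far from full.

\begin{teor}\label{Trandom}
Let $G$ be a divisor with $\infty\notin R$, and let $\sigma\geq1$ satisfy $Q\geq q^7(\mu r(r+\sigma))^2$. Let $L$ be a uniformly random $n$-subset of $\GF(Q)\setminus R$. Then $(L\cup\{\infty\},G)$ is admissible with probability at least
\[ 1-q^{(mr+1)^2}\exp(-n\sigma/2Q). \]
\end{teor}
\begin{proof}
Put $\Omega=L\cup\{\infty\}$ and $\Omega_1=\PG(1,Q)\setminus R$. Let $V$ be the code over $\GF(q)$ spanned by the coordinatewise products of two words of $C(\Omega_1,G)^\perp$. Its dimension is at most $(mr+1)^2$. A given word of weight greater than $\sigma/2$ vanishes on $\Omega$ with probability at most $(1-\sigma/2Q)^n$.

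So with the stated probability, every word in the subcode $V_0$ of $V$ that vanishes on $\Omega$ has weight at most $\sigma/2$. The average weight in $V_0$ is $1-1/q$ times the size of its support, so this support has at most $\sigma$ points. Let $\Omega_0$ be its complement in $\Omega_1$. Then $(\Omega_0,G)$ is long, by Lemma~\ref{Llong}.

By Theorem~\ref{Tdual}, the combinations of products from $D(\Omega_1,G)$ that vanish on $\Omega$ form the $K$-span of $V_0$. So they vanish on $\Omega_0$.
\end{proof}

For example, fix $q$ and $\varepsilon>0$, and let $\mu=1$, $r\leq Q^{1/6-\varepsilon}$ and $n\geq\varepsilon Q$. With $\sigma=\sqrt Q/(q^4r)-r$, the probability tends to one as $m\to\infty$.

\begin{rem}
Condition (B) asks for room for two windows and two spaces between them, each of length about $\log_qr$. This is the origin of the fourth power of $r$. We do not claim that it is best possible. In particular, our results say nothing about parameters such as $q=2$, $m=13$, $r=128$.
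\end{rem}

\section{A subgroup in $\PGL(2,Q)$}\label{Sgroup}

{\bf In this section, the support $\Omega=\PG(1,Q)\setminus R$ is full and $(\Omega,G)$ is long.}

Then $|\Omega|>2r$, and so $|\Omega|>2(Q+1)/3$. A nonidentity element of $\PGaL(2,Q)$ fixes at most $\sqrt Q+1$ points of $\PG(1,Q)$, and hence does not fix $\Omega$ pointwise. So by Theorem~\ref{Tmain}, the permutation automorphism group $\cal A$ of $C(\Omega,G)$ is a subgroup of the stabiliser of $G$ in $\PGaL(2,Q)$. It contains the stabiliser of $G$ in $\Pi$, with equality if $q=p$ or if $G$ has a point of multiplicity one.

In all cases, $\Xi={\cal A}\cap\PGL(2,Q)$ is the stabiliser of $G$ in $\PGL(2,Q)$, and ${\cal A}/\Xi$ is cyclic of order dividing $\log_pQ$. As in \cite[Section~7]{hol}, we identify $\Xi$ from its orbits and the following list.

\begin{teor}[Dickson; see \cite{hup,hol}]\label{Tdickson}
A subgroup of $\PGL(2,Q)$ is cyclic, or dihedral, or a semidirect product of an elementary abelian $p$-group by a cyclic group, or isomorphic to $A_4$, $S_4$, $A_5$, $\PSL(2,Q_0)$ or $\PGL(2,Q_0)$, where $\GF(Q_0)$ is a subfield of $\GF(Q)$.
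\end{teor}

\begin{teor}\label{Taut}
(i) If $|R|=2$, then $\Xi$ contains, with index at most two, a cyclic group of order $Q\pm1$ that acts regularly on $\Omega$.\\
(ii) If $|R|\geq3$, then every cyclic subgroup and every $p$-subgroup of $\Xi$ has order at most $|R|$. So $\Xi$ is cyclic or dihedral of order at most $2|R|$, or a semidirect product as above of order at most $|R|^2$, or one of $A_4$, $S_4$, $A_5$, or $\PSL(2,Q_0)$ or $\PGL(2,Q_0)$ with $Q_0\leq|R|$.\\
(iii) Let $G$ be the divisor of an irreducible polynomial of degree $r\geq3$ with zero $\alpha$. Then $\cal A$ is isomorphic to the group of those $j$ modulo $mr$ for which $\alpha^{q^j}$ lies in the orbit of $\alpha$ under $\PGL(2,Q)$. In particular, $\cal A$ is cyclic.
\end{teor}
\begin{proof}
(i) The two points of $R$ are either both in $\PG(1,Q)$ or conjugate over $\GF(Q)$. Their pointwise stabiliser is cyclic of order $Q-1$ or $Q+1$, respectively, and is regular on $\Omega$.

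(ii) A nontrivial cyclic subgroup or $p$-subgroup of $\PGL(2,Q)$ fixes at most two points of $K\cup\{\infty\}$, and acts semiregularly on the others. So it has a regular orbit inside $R$. Now apply Theorem~\ref{Tdickson}, noting that $\PSL(2,Q_0)$ has a $p$-subgroup of order $Q_0$.

(iii) Here $\cal A$ is the stabiliser of $G$ in $\Pi$. In the expression $M(x^{q^j})$ for an element of $\cal A$, adding $m$ to $j$ does not change the map on $\PG(1,Q)$, while $x\mapsto x^Q$ permutes $R$ cyclically. So there is a unique choice of $j$ modulo $mr$ with $M(\alpha^{q^j})=\alpha$. This defines a homomorphism from $\cal A$ onto the stated group. It is injective, since only the identity of $\PGL(2,Q)$ fixes an element of degree at least three over $\GF(Q)$.
\end{proof}

This answers the question on cyclicity. The fact that two zeros give a cyclic code is classical \cite{ms,sti}; what is new is the converse without any assumption on the shift.

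\begin{cor}\label{Ccyclic}
Suppose also that $Q+1>r(1+\log_pQ)$. Then $C(\Omega,G)$ is equivalent to a cyclic code if and only if $G$ has exactly two distinct points.
\end{cor}
\begin{proof}
If $|R|=2$, use Theorem~\ref{Taut}(i). Conversely, let $\gamma\in\cal A$ act on $\Omega$ as a single cycle, and put $k=\log_pQ$. Then $\gamma^k$ lies in $\Xi$ and has order at least $(Q+1-r)/k>r\geq|R|$. So $|R|=2$, by Theorem~\ref{Taut}(ii).
\end{proof}

We end with the enumeration problem. Let $I_r$ be the number of elements of $K$ of degree $r$ over $\GF(Q)$.

\begin{cor}\label{Ccount}
Let $r\geq3$, and suppose that $q\geq3r$ or $m\geq4\lfloor\log_qr\rfloor+7$. Consider the Goppa codes $\Gamma(\GF(Q),g)$ with $g$ irreducible of degree $r$, and put $B=\AGL(1,Q)$; or consider their extensions, and put $B=\PGL(2,Q)$. Then the number $N$ of inequivalent codes is exactly the number of orbits of the group generated by $B$ and $x\mapsto x^q$ on the elements of degree $r$. Moreover,
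\[ 0\leq N-\frac{I_r}{mr|B|}\leq3Q^{r/2}, \]
and at most $3Q^{r/2}$ of these $N$ codes have a nontrivial automorphism.
\end{cor}
\begin{proof}
The first claim follows from Lemmas~\ref{Lstand} and~\ref{Llong}, Theorem~\ref{Tmain} and Example~\ref{Eclass}.

The group $B$ acts semiregularly on the elements of degree $r$, so the set $X$ of its orbits has size $I_r/|B|$. The map $x\mapsto x^q$ defines an action on $X$ of a cyclic group of order $mr$, with $N$ orbits. By the argument for Theorem~\ref{Taut}(iii), the stabiliser of a point of $X$ is isomorphic to the automorphism group of the corresponding code.

A nontrivial stabiliser contains $x\mapsto x^{q^j}$ for some $j$ with $1\leq j\leq mr/2$. For each $M\in B$, the equation $\alpha^{q^j}=M(\alpha)$ has at most $q^j+1$ solutions. So $x\mapsto x^{q^j}$ fixes at most $q^j+1$ points of $X$. Summing over $j$, we find that at most $3Q^{r/2}$ points of $X$ have a nontrivial stabiliser, and the remaining claims follow.
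\end{proof}

The orbit numbers in Corollary~\ref{Ccount} are the ones studied as upper bounds in \cite{rf,ryan,hy,cz}. For fixed $r\geq7$ and $Q\to\infty$, we obtain asymptotically $Q^{r-2}/mr$ inequivalent codes and $Q^{r-3}/mr$ inequivalent extended codes, almost all with trivial automorphism group.

\begin{example}
Let $q=2$ and $r=4$, and let $m\geq17$ be prime. For $B=\PGL(2,Q)$, the set $X$ above has $Q$ elements. For $\alpha$ of degree four, write $\alpha_i=\alpha^{Q^i}$. The cross-ratio
\[ \chi=\frac{(\alpha_0+\alpha_1)(\alpha_2+\alpha_3)}{(\alpha_0+\alpha_2)(\alpha_1+\alpha_3)} \]
determines the $B$-orbit of $\alpha$, and satisfies $\chi^Q+\chi=1$. So $X$ can be identified with the set of solutions of this equation. Two solutions lie in $\GF(4)$, and the others have degree $2m$ over $\GF(2)$. Hence there are exactly $1+(2^{m-1}-1)/m$ inequivalent extended irreducible binary quartic Goppa codes of length $2^m+1$. This is the family considered in \cite{ryan}.
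\end{example}

\begin{thebibliography}{99}
\bibitem{bmt} M.~Bardet, R.~Mora, J.-P.~Tillich, {\em Polynomial time key-recovery attack on high rate random alternant codes\/}, IEEE Trans.\ Inform.\ Theory 70 (2024).
\bibitem{ber} T.P.~Berger, {\em On the cyclicity of Goppa codes, parity-check subcodes of Goppa codes, and extended Goppa codes\/}, Finite Fields Appl.\ 6 (2000).
\bibitem{bc} T.P.~Berger, P.~Charpin, {\em The automorphism groups of BCH codes and of some affine-invariant codes over extension fields\/}, Des.\ Codes Cryptogr.\ 18 (1999).
\bibitem{cz} B.~Chen, G.~Zhang, {\em Enumeration of extended irreducible binary Goppa codes\/}, IEEE Trans.\ Inform.\ Theory 68 (2022).
\bibitem{chen} C.-L.~Chen, {\em Equivalent irreducible Goppa codes\/}, IEEE Trans.\ Inform.\ Theory 24 (1978).
\bibitem{cmt} A.~Couvreur, R.~Mora, J.-P.~Tillich, {\em A new approach based on quadratic forms to attack the McEliece cryptosystem\/}, Asiacrypt 2023.
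\bibitem{dgs} F.~Dalla Volta, M.~Giorgetti, M.~Sala, {\em Permutation equivalent maximal irreducible Goppa codes\/}, arXiv preprint, 2008.
\bibitem{del} P.~Delsarte, {\em On subfield subcodes of modified Reed--Solomon codes\/}, IEEE Trans.\ Inform.\ Theory 21 (1975).
\bibitem{dur} A.~D\"ur, {\em The automorphism groups of Reed--Solomon codes\/}, J.\ Combin.\ Theory Ser.\ A 44 (1987).
\bibitem{fgopt} J.-C.~Faug\`ere, V.~Gauthier-Uma\~na, A.~Otmani, L.~Perret, J.-P.~Tillich, {\em A distinguisher for high-rate McEliece cryptosystems\/}, IEEE Trans.\ Inform.\ Theory 59 (2013).
\bibitem{fhlx} T.~Feng, H.D.L.~Hollmann, W.~Li, Q.~Xiang, {\em The permutation automorphism groups of irreducible cyclic codes\/}, arXiv:2603.01904.
\bibitem{gib} J.K.~Gibson, {\em Equivalent Goppa codes and trapdoors to McEliece's public key cryptosystem\/}, Eurocrypt 1991.
\bibitem{hol} H.D.L.~Hollmann, {\em Nonstandard linear recurring sequence subgroups in finite fields and automorphisms of cyclic codes\/}, arXiv preprint, July 2008.
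\bibitem{hy} D.~Huang, Q.~Yue, {\em Extended irreducible binary sextic Goppa codes\/}, IEEE Trans.\ Inform.\ Theory 68 (2022).
\bibitem{hup} B.~Huppert, Endliche Gruppen I, Springer, 1967.
\bibitem{lwz} X.~Li, Q.~Wang, Y.~Zhou, {\em The automorphism groups of random linear codes\/}, arXiv:2607.23936.
\bibitem{ls} P.~Loidreau, N.~Sendrier, {\em Weak keys in the McEliece public-key cryptosystem\/}, IEEE Trans.\ Inform.\ Theory 47 (2001).
\bibitem{ms} F.J.~MacWilliams, N.J.A.~Sloane, The Theory of Error-Correcting Codes, North-Holland, 1977.
\bibitem{mt} R.~Mora, J.-P.~Tillich, {\em On the dimension and structure of the square of the dual of a Goppa code\/}, Des.\ Codes Cryptogr.\ 91 (2023).
\bibitem{mor} O.~Moreno, {\em Symmetries of binary Goppa codes\/}, IEEE Trans.\ Inform.\ Theory 25 (1979).
\bibitem{ryan} J.A.~Ryan, {\em Counting extended irreducible binary quartic Goppa codes of length $2^n+1$\/}, IEEE Trans.\ Inform.\ Theory 61 (2015).
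\bibitem{rf} J.A.~Ryan, P.~Fitzpatrick, {\em Enumeration of inequivalent irreducible Goppa codes\/}, Discrete Appl.\ Math.\ 154 (2006).
\bibitem{sti} H.~Stichtenoth, {\em Which extended Goppa codes are cyclic?\/}, J.\ Combin.\ Theory Ser.\ A 51 (1989).
\bibitem{vlugt} M.~van der Vlugt, {\em The true dimension of certain binary Goppa codes\/}, IEEE Trans.\ Inform.\ Theory 36 (1990).
\bibitem{zhang} G.~Zhang, {\em Typical permutation automorphism groups of simple-root cyclic codes\/}, arXiv:2611.35449.
\end{thebibliography}
\end{document}
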